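\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mff}{\mathfrak{f}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\title{Space Curves of Low Degree with Prescribed Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
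\begin{abstract}
We show that every configuration of space curve singularities of total singularity degree $\delta$ occurs, with no further singular points, on an integral arithmetically Cohen--Macaulay curve in $\PP^3$ of degree $O(\delta^{2/3}\log^2\delta)$. The exponent $2/3$ is optimal.

In $\PP^n$ we reach the optimal exponent $(n-1)/n$ for determinantal singularities and for singularities of bounded multiplicity, and the exponent $1-1/n^2$ for all singularities. As a consequence, we find the order of growth of the number of singular points of any given type that an integral curve of degree $d$ can have.
\end{abstract}
\keywords{Space curves, prescribed singularities, determinantal curves, finite determinacy, mixed multiplicities}
\subjclass[2020]{Primary: 14H20; Secondary: 14H50, 14M12, 13H15}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
Which singularities can an integral curve of degree $d$ in $\PP^n$ carry? When the total singularity degree $\delta=\rho_a-\rho_g$ is very small, the possibilities can be listed. Buczy\'nski, Ilten and Ventura \cite{BIV} do this for a class of projections of smooth curves with $\delta\leq 3$. For large $\delta$ singularities have moduli, and the natural substitute for a list is a numerical condition under which \emph{everything} occurs. Let $D_n(d)$ be the largest integer such that every configuration of singularities of embedding dimension at most $n$ with $\delta\leq D_n(d)$ is realized by an integral curve of degree at most $d$ in $\PP^n$.

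In the plane, $D_2(d)$ has order $d^2$. The upper bound is the genus formula. The lower bound is due to Shustin \cite{Sh}, following the theorem of Greuel, Lossen and Shustin \cite{GLS} for topological types; see the survey \cite{GS}.

For $n\geq 3$, truncating parametrizations gives rational curves of degree $O(\delta)$, and so a lower bound for $D_n(d)$ that is linear in $d$. We know of no better general bound in the literature. Rational curves cannot do more: they depend on $O(d)$ parameters, while $s$ planar quadruple points have $\delta=6s$ and $s$ moduli. In the other direction, a theorem of Kaplan, Sharir and Shustin \cite{KSS} implies $D_n(d)=O(d^{n/(n-1)})$.

\subsection{Our Approach and Results}
The ground field $\KK$ is algebraically closed of characteristic zero, and curves are projective and integral. A \emph{singularity} is a reduced, one-dimensional, non-regular quotient $R$ of a power series ring over $\KK$. Its \emph{singularity degree} is $\delta(R)=\dim_\KK S/R$, where $S$ is the normalization. A \emph{configuration} is a list $R_1,\ldots,R_s$ of singularities, and we set $\delta=\sum\delta(R_i)$. A curve \emph{realizes} the configuration if it has exactly $s$ singular points and their completed local rings are isomorphic to $R_1,\ldots,R_s$. We write $a\ll b$ if $a\leq cb$ for a constant $c$ depending only on $n$.

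Our main result concerns space curves.

\begin{thm}[See \S\ref{sec:degree}]\label{thm:1}
There is an absolute constant $c$ with the following property. Consider any configuration of singularities of embedding dimension at most three, and let $k$ be the largest of their Cohen--Macaulay types. For every integer
\[
d\geq c\,\delta^{2/3}(1+\log k)^2,
\]
the configuration is realized by a non-degenerate arithmetically Cohen--Macaulay curve of degree $d$ in $\PP^3$.
\end{thm}

One always has $k\ll\delta^{1/3}$ (Lemma~\ref{lemma:matrix}). The exponent $2/3$ cannot be lowered, even for a single singular point (Example~\ref{ex:lines}).

For the second result, call a singularity \emph{determinantal} in $n$-space if it is defined by the maximal minors of a $k\times(k+n-2)$ matrix over $\KK[[x_1,\ldots,x_n]]$. Complete intersections are the case $k=1$. For $n=3$ every singularity is determinantal, by the Hilbert--Burch theorem.

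\begin{thm}[See \S\ref{sec:degree} and \S\ref{sec:project}]\label{thm:2}
Let $n\geq 2$, and consider any configuration of singularities of embedding dimension at most $n$.
\begin{enumerate}
\item\label{item:det} If the singularities are determinantal in $n$-space, given by matrices with at most $k$ rows, then the configuration is realized by an arithmetically Cohen--Macaulay curve in $\PP^n$ of degree
\[
d\ll \delta^{(n-1)/n}(1+\log k)^{n-1}.
\]
\item\label{item:all} In general, if $m$ is the largest multiplicity, then it is realized by a curve in $\PP^n$ of degree
\[
d\ll m^{1/n}\delta^{(n-1)/n}\ll \delta^{1-1/n^2}.
\]
\end{enumerate}
\end{thm}

Comparison with the upper bound of \cite{KSS} gives the following.

\begin{cor}[See \S\ref{sec:upper}]\label{cor:1}
Let $d$ be sufficiently large.
\begin{enumerate}
\item We have $d^{3/2}/(\log d)^3\ll D_3(d)\ll d^{3/2}$. For $n\geq 4$ we have $d^{n^2/(n^2-1)}\ll D_n(d)\ll d^{n/(n-1)}$.
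\item Fix a singularity $R$ of embedding dimension $e\leq n$. The largest number of singular points of type $R$ on a curve of degree at most $d$ in $\PP^n$ lies between two positive multiples of $d^{e/(e-1)}$, with constants depending only on $R$.
\end{enumerate}
\end{cor}

Two gaps remain. We do not know whether the logarithm in Theorem~\ref{thm:1} is needed. For $n\geq4$ we do not find the optimal exponent for non-determinantal singularities of unbounded multiplicity.

To prove Theorem~\ref{thm:1}, we make the local matrices polynomial \emph{one row at a time}, using a different degree for each row. In a general basis, the $r$th row only matters modulo an ideal of colength $O(\delta/r^n)$. In general coordinates it can then be given degree $O(\delta^{1/n}/r)$. The logarithm comes from summing these degrees.

\begin{ex}[Many smooth branches in $3$-space]\label{ex:lines}
Take a $k\times(k+1)$ matrix of power series in three variables, with $k\geq 2$, no constant terms, general linear terms, and arbitrary higher terms. Its minors define $\binom{k+1}{2}$ smooth branches with distinct tangents, and
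\[
\delta=\sum_{j=0}^{k-1}\left(\binom{k+1}{2}-\binom{j+2}{2}\right)=\frac{k^3-k}{3}.
\]
A curve with this singularity has degree at least $\binom{k+1}{2}\geq\frac12(3\delta)^{2/3}$. Truncating the parametrization gives degree $O(k^3)$, whereas Theorem~\ref{thm:1} gives $O(k^2\log^2k)$.
\end{ex}

\subsection{Related Work and Organization}
The idea of encoding a singularity in a finite scheme, and then moving that scheme by a general change of coordinates, comes from \cite{GLS,Sh}. In particular, Shustin \cite{Sh} proves the planar case of our Proposition~\ref{prop:interp}, by another method. Ballico \cite{Ba} studies planar singularities of curves in other ambient varieties. That a space curve singularity lies on \emph{some} arithmetically Cohen--Macaulay curve follows by truncating its whole Hilbert--Burch matrix at a high order; see for instance \cite[\S2.1]{PS}.

In \S\ref{sec:modules} we prove the key lemma, which concerns general elements of a module of finite length. In \S\ref{sec:interp} we treat interpolation in general coordinates. These tools are combined in \S\ref{sec:det} to prove Theorem~\ref{thm:1} and Theorem~\ref{thm:2}(\ref{item:det}). In \S\ref{sec:project} we obtain arbitrary singularities by projecting smooth curves, and prove Theorem~\ref{thm:2}(\ref{item:all}) and Corollary~\ref{cor:1}.

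\section{General Elements of Modules}\label{sec:modules}
\subsection{Preliminaries}
Let $\CO=\KK[[x_1,\ldots,x_n]]$, with maximal ideal $\mfm$. For a module of finite length, $\dim$ means dimension over $\KK$. The ideal of $p\times p$ minors of a matrix $B$ is $I_p(B)$.

Let $R$ be a singularity with maximal ideal $\mfm_R$. Its normalization $S$ is a product of copies of $\KK[[\tau]]$. The \emph{conductor} $\mfc=\ann(S/R)$ is a principal ideal of $S$ contained in $\mfm_R$. By \cite[IV.11]{Se},
\begin{equation}\label{eqn:cond}
\dim R/\mfc\leq\delta(R),\qquad \dim S/\mfc\leq 2\delta(R).
\end{equation}
A general linear combination $t$ of generators of $\mfm_R$ generates $\mfm_RS$, and the multiplicity of $R$ is $m=\dim S/tS$.

\begin{lemma}\label{lemma:basic}
Let $\nu\colon\CO\to S$ be a homomorphism with image $R$.
\begin{enumerate}
\item If $\nu'\colon\CO\to S$ satisfies $\nu'(x_i)\equiv\nu(x_i)$ modulo $\mfc^2$ for all $i$, then $\nu'$ also has image $R$.
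\item We have $m\ll\delta(R)^{(n-1)/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mfc^2\subset\mfm_R^2$, the elements $\nu'(x_i)$ lie in $\mfm_R$ and generate it. This gives the first claim. For the second, take $j=\lceil\delta(R)^{1/n}\rceil$ in
\[
\delta(R)\geq\dim S/(R+\mfm_R^jS)\geq mj-\dim\CO/\mfm^j\geq mj-j^n.\qedhere
\]
\end{proof}

Let $J\subset\CO$ be $\mfm$-primary, with Hilbert--Samuel multiplicity $e(J)$. Lech's inequality \cite{Le} states that $e(J)\leq n!\dim\CO/J$. The ideal $J$ contains a parameter ideal of colength $e(J)$, whose square has colength $(n+1)e(J)$. Hence
\begin{equation}\label{eqn:square}
\dim\CO/J^2\leq(n+1)!\,\dim\CO/J.
\end{equation}

We record two more standard facts.

\begin{rem}[Maximal rank]\label{rem:rank}
Let $\varphi_z\colon V\to W$ be linear maps of finite-dimensional spaces, depending polynomially on a vector $z$. If the rank is maximal at $z_0$, then every directional derivative of $\varphi$ at $z_0$ maps $\ker\varphi_{z_0}$ into the image of $\varphi_{z_0}$. Indeed, the kernels form a vector bundle near $z_0$, so we may differentiate an identity $\varphi_z(v_z)=0$.
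\end{rem}

\begin{rem}[Bertini]\label{rem:bertini}
Let $E$ be a vector bundle of rank $r$ on a quasi-projective variety $Y$, let $V$ be a finite-dimensional space of sections generating $E$, and let $\sigma_0$ be any section. The zero scheme of a general $\sigma\in\sigma_0+V$ is empty or of codimension $r$, and it is smooth if $Y$ is. If $r=1$, $Y$ is irreducible of dimension at least two, and $V$ embeds $Y$, then the zero scheme is irreducible. See \cite[\S6]{Jo}.
\end{rem}

\subsection{The Key Lemma}

\begin{lemma}[Key Lemma]\label{lemma:key}
Let $B$ be a matrix over $\CO$ with $p$ rows, and let $Q$ be its cokernel, a quotient of $\CO^p$. Suppose that $\dim Q\leq\delta$ and $\dim\CO/I_p(B)\leq\delta$. Choose general elements $w_1,\ldots,w_p\in Q$, set $Q_r=Q/\langle w_1,\ldots,w_r\rangle$, and let $J_r$ be the annihilator of the class of $w_r$ in $Q_{r-1}$. Then
\[
\dim\CO/J_r\ll\delta/r^n\qquad(1\leq r\leq p).
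\]
\end{lemma}
\begin{proof}
We may assume that $Q\neq0$, so that $\mff=I_p(B)$ is $\mfm$-primary. Set
\[
j_r=\dim\CO/J_r=\dim Q_{r-1}-\dim Q_r,
\]
and $j_r=0$ for $r>p$. By generality, $w_1,\ldots,w_r$ generate a submodule of the largest dimension possible for $r$ elements. So $w_{r+1}$ adds at most $j_r$ to the dimension of $\langle w_1,\ldots,w_{r-1}\rangle$, and it adds no more than that to $\langle w_1,\ldots,w_r\rangle$. Thus $j_{r+1}\leq j_r$.

\emph{Step 1: $J_r$ annihilates $Q_r$.} Apply Remark~\ref{rem:rank} to the maps
\[
(\CO/\ann Q)^r\to Q,\qquad (a_1,\ldots,a_r)\mapsto\textstyle\sum a_iw_i,
\]
which depend on $(w_1,\ldots,w_r)$. Any $a\in J_r$ is the last coordinate of an element of the kernel. Differentiating in the direction $(0,\ldots,0,v)$ shows that $av\in\langle w_1,\ldots,w_r\rangle$ for all $v\in Q$.

\emph{Step 2: every ideal $J$ of finite colength satisfies}
\begin{equation}\label{eqn:holder}
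\dim Q/JQ\leq n!\,\delta^{1/n}(\dim\CO/J)^{1-1/n}.
\end{equation}
Assume that $J\neq\CO$. Let $\Lambda$ be the quotient of $\CO$ by $n-1$ general linear combinations of generators of $J$. It is Cohen--Macaulay of dimension one. By the theorem of Risler and Teissier, $e(\mff\Lambda)$ equals the mixed multiplicity $e(J^{[n-1]},\mff^{[1]})$. By the inequality of Teissier and Rees--Sharp, this is at most $e(J)^{1-1/n}e(\mff)^{1/n}$; see \cite[\S\S17.4, 17.7]{SH} for both results. Lech's inequality therefore bounds $e(\mff\Lambda)$ by the right side of \eqref{eqn:holder}.

Let $G$ be a general constant matrix such that $BG$ is square, and set $f=\det(BG)$. Then $f$ is a combination of the maximal minors of $B$ whose coefficients are the Pl\"ucker coordinates of $G$. The Grassmannian is irreducible and lies in no hyperplane. So on each branch of $\Lambda_{\mathrm{red}}$, the element $f$ has the least order occurring in $\mff$. Hence $\dim\Lambda/f\Lambda=e(\mff\Lambda)$. The cokernel of $BG$ on $\Lambda^p$ has dimension $\dim\Lambda/f\Lambda$ by \cite[Lemma A.2.6]{Fu}, and it maps onto $Q/JQ$. This proves \eqref{eqn:holder}.

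\emph{Step 3: conclusion.} The monotonicity of $j_r$ and the first two steps give
\[
r\,j_{2r}\leq\dim Q_r\leq\dim Q/J_rQ\leq n!\,\delta^{1/n}j_r^{1-1/n}.
\]
With $\beta_r=r^nj_r/\delta$ and $c=2^nn!$, this reads $\beta_{2r}\leq c\,\beta_r^{1-1/n}$. Since $\beta_1\leq1$, induction gives $\beta_r\leq c^n$ when $r$ is a power of two. By monotonicity of $j_r$, we get $\beta_r\leq(2c)^n$ for all $r$.
\end{proof}

\section{Interpolation in General Coordinates}\label{sec:interp}
To interpolate on a subscheme of $\Aff^n$ of length $\ell$, one may need polynomials of degree $\ell-1$. After a general re-embedding, much smaller degrees suffice. The shifting used below is modeled on the usual proof that generic initial ideals are Borel-fixed \cite[\S15.9]{Ei}.

\begin{prop}\label{prop:interp}
Let $T$ be a $\KK$-algebra of finite dimension $\ell\geq1$ that can be generated by $n$ elements. For general $y\in T^n$, the polynomials in $y$ of degree at most $5n^3(n!\,\ell)^{1/n}$ span $T$.
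\end{prop}
\begin{proof}
Spanning is an open condition, so it suffices to find one such $y$. Write $T=\KK[x_1,\ldots,x_n]/I$ and $\rho=(n!\,\ell)^{1/n}$. We may apply any automorphism of $\KK[x]$ to $I$. We may also replace $I$ by an initial ideal, because $\KK[x]/\ini(I)$ is a flat limit of copies of $T$, and spanning is open in flat families. So let $I$ be monomial, and let $L_i$ be the largest exponent of $x_i$ in a monomial outside $I$.

Fix an integer $q\geq1$. We claim that these operations lead to a monomial ideal whose exponents $L_i'$ satisfy
\begin{equation}\label{eqn:round}
L_1'\leq\rho\,q^{1-1/n},\qquad L_i'\leq L_i+L_1/q\quad(i\neq1).
\end{equation}
Give $x_1$ weight one and the other variables weight $q$. For $i\neq1$, let $\phi_i$ be the automorphism $x_i\mapsto x_i+x_1^q$; it preserves weights. As long as $\phi_i(I)\neq I$ for some $i$, replace $I$ by $\ini\phi_i(I)$, for the lexicographic order with $x_1$ largest.

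This process stops. Indeed, $\phi_i$ sends each monomial to itself plus monomials with larger exponent of $x_1$. Taking top exterior powers of the graded pieces of $I$, we see that each replacement strictly lowers the sum of the exponents of $x_1$ over all monomials outside $I$.

The final ideal $I'$ is stable under every $\phi_i$. So if it contains a monomial of weight $w$, then it contains $x_1^w$. Thus no monomial of weight at most $L_1'$ lies in $I'$. There are at least $(L_1')^n/(n!\,q^{n-1})$ such monomials, which gives the first bound in \eqref{eqn:round}. Next, the monomials $x^\alpha$ with $\alpha_1+q\alpha_i>L_1+qL_i$ span an ideal that lies in $I$ and is stable under every $\phi_j$. This ideal therefore lies in $I'$, which gives the second bound.

Now apply \eqref{eqn:round} successively with $q=2^h,2^{h-1},\ldots,1$, where $2^h\geq\ell$. At the end, $L_1\leq\rho$. Each other $L_i$ grows by at most $1$ in the first round, and by at most $2\rho q^{-1/n}$ in a later round with parameter $q$. The total growth is at most $1+4n\rho$. Repeat all of this with $x_2,\ldots,x_n$ in turn in the role of $x_1$. Then every $L_i$ is at most $\rho+(n-1)(1+4n\rho)\leq5n^2\rho$. The monomials outside $I$ span the quotient and have degree at most $5n^3\rho$.
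\end{proof}

\section{Determinantal Singularities}\label{sec:det}
\subsection{Preparing the Matrix}\label{sec:prepare}
Let $R=\CO/I$ be a singularity with $I=I_k(A)$, where $A$ is a $k\times(k+n-2)$ matrix. Splitting off an identity block, we assume that the entries of $A$ lie in $\mfm$. Write $\nu\colon\CO\to S$ for the map to the normalization. We denote the rows of $A$ by $A_0,\ldots,A_{k-1}$, and we let $B$ be the matrix with rows $A_1,\ldots,A_{k-1}$. Define ideals of $\CO$ by
\begin{align*}
J_0&=\nu^{-1}(\mfc^5),\\
J_r&=\{A_rv\ |\ v\in\CO^{k+n-2},\ A_jv=0\text{ for all }j>r\}\qquad(r\geq1).
\end{align*}

\begin{lemma}\label{lemma:matrix}
After suitable row operations, we have $I_{k-1}(B)\supset\nu^{-1}(\mfc)$ and
\[
\dim\CO/J_r^2\ll\delta(R)/(r+1)^n\qquad(0\leq r<k).
\]
Moreover, $k\ll\delta(R)^{1/n}$.
\end{lemma}
\begin{proof}
The bound for $r=0$ follows from \eqref{eqn:cond} and \eqref{eqn:square}. As $I_0(B)=\CO$, we may assume that $k\geq2$.

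The ideal $I$ has the largest possible grade, namely $n-1$. So the Buchsbaum--Rim complex resolves $M=\coker A$ \cite[Theorem A2.10]{Ei}, and $M$ is a Cohen--Macaulay $R$-module. At a minimal prime of $R$, the ideal $I$ generates the maximal ideal of a regular local ring, so $A$ has corank one there. Thus $M$ is isomorphic to a fractional ideal of $R$. A general linear combination of its generators generates $MS$ over $S$. After a row operation, we may take this to be the generator corresponding to $A_0$, and we scale it to be $1$. Then
\[
R\subset M\subset S,\qquad Q:=M/R=\coker B.
\]
In particular, $\dim Q\leq\delta(R)$ and $\mfc Q=0$.

By a theorem of Buchsbaum and Eisenbud \cite{BE}, if $p<q$ and the maximal minors of a $p\times q$ matrix generate an ideal of grade $q-p+1$, then this ideal is the annihilator of the cokernel. This applies to $B$, so $I_{k-1}(B)=\ann Q\supset\nu^{-1}(\mfc)$. By \eqref{eqn:cond}, the colength of $I_{k-1}(B)$ is at most $\delta(R)$. Since $I_{k-1}(B)\subset\mfm^{k-1}$, we get $k\ll\delta(R)^{1/n}$.

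General elements $w_1,\ldots,w_{k-1}$ of $Q$ are minimal generators. After row operations on $B$, they are the generators corresponding to $A_1,\ldots,A_{k-1}$. The ideals $J_r$ for $r\geq1$ are then those of Lemma~\ref{lemma:key}. That lemma and \eqref{eqn:square} finish the proof.
\end{proof}

We fix such a choice of rows. From now on we allow two further changes to $A$: invertible column operations, and \emph{padding}, that is, appending an identity block at the lower right. We keep writing $k$ for the number of rows. Neither change affects $I$, $I_{k-1}(B)$, or the ideals $J_r$ of the original rows, which lie in $\mfm$. If $A_r$ is a padded row, then $J_r=\CO$, and $A_r,\ldots,A_{k-1}$ are linearly independent modulo $\mfm$.

\subsection{Changing One Row}

\begin{lemma}\label{lemma:row}
Let $r\geq1$, and let $A_r'$ be a row vector congruent to $A_r$ modulo $J_r^2$. If $A_r$ is a padded row, assume that $A_r',A_{r+1},\ldots,A_{k-1}$ are linearly independent modulo $\mfm$. Then there is an invertible matrix $g$ over $\CO$ with $A_rg=A_r'$ and $A_jg=A_j$ for all $j>r$.
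\end{lemma}
\begin{proof}
For a padded row, both lists of rows extend to bases of $\CO^{k+n-2}$, and the claim follows. Otherwise $J_r^2\subset\mfm J_r$. So we can write $A_r'-A_r=\sum_l(A_rv_l)b_l$, where the columns $v_l$ are killed by $A_j$ for all $j>r$, and the rows $b_l$ have entries in $\mfm$. Take $g=1+\sum_lv_lb_l$.
\end{proof}

Changing $A_0$ moves the curve itself. We control this by Newton's method, in the manner of Tougeron's implicit function theorem \cite{To}.

\begin{lemma}\label{lemma:last}
Let $A'$ be obtained from $A$ by replacing $A_0$ with a row congruent to it modulo $J_0^2$. Then $\CO/I_k(A')\cong R$.
\end{lemma}
\begin{proof}
Write $I'=I_k(A')$ and $\mfc=\gamma S$. We may assume that $t=\nu(x_1)$ generates $\mfm_RS$, so $t$ divides $\gamma$. Let $\Delta$ be the minor of $B$ on the first $k-1$ columns. After a general constant column operation on $A$ and $A'$, the element $\nu(\Delta)$ generates $I_{k-1}(B)S$, as in Step 2 of Lemma~\ref{lemma:key}. So $\nu(\Delta)$ divides $\gamma$ by Lemma~\ref{lemma:matrix}.

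Let $f_1,\ldots,f_{n-1}$ be the maximal minors of $A$ that use the first $k-1$ columns, and define $f_j'$ in the same way for $A'$. By Cramer's rule, $\Delta A_0$ plus a combination of the other rows equals $(0,\ldots,0,\pm f_1,\ldots,\pm f_{n-1})$. Hence
\begin{equation}\label{eqn:cramer}
\Delta I\subset\langle f_1,\ldots,f_{n-1}\rangle,\qquad \Delta I'\subset\langle f_1',\ldots,f_{n-1}'\rangle.
\end{equation}

\emph{Step 1: the Jacobian.} For $f\in\CO$, set $\nabla f=(\nu(\partial f/\partial x_i))_{i\geq2}$. Let $\Omega$ be the quotient of $S^{n-1}$ by the vectors $\nabla f$ with $f\in I$. Then $\nabla$ induces a derivation $d\colon R\to\Omega$ with $dt=0$, whose image generates $\Omega$. For $a\in S$, put
\[
D(a)=\gamma\,d(\gamma a)-\gamma a\,d\gamma.
\]
Applying $d$ to $\gamma\cdot\gamma ab=\gamma a\cdot\gamma b$ shows that $D$ is a derivation of $S$. As $\Omega$ is finitely generated, $D(a)=\dot aD(\tau)$, where the dot denotes $d/d\tau$ on each branch. On $R$ we have $D=\gamma^2d$. So $\dot tD(\tau)=0$, and $\dot t\gamma^2$ annihilates $\Omega$. Since $\dot t$ divides $t$, we get $\gamma^3\Omega=0$.

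Let $\Theta$ be the square matrix with rows $\nabla f_j$. By \eqref{eqn:cramer}, its row span contains $\nu(\Delta)\nabla f$ for every $f\in I$. It therefore contains $\gamma^4S^{n-1}$. So $\Psi\Theta=\gamma^4$ for some matrix $\Psi$ over $S$, and then also $\Theta\Psi=\gamma^4$.

\emph{Step 2: a new parametrization.} We have $f_j'-f_j\in J_0^2$. So $\nu(f_j')\in\gamma^{10}S$, and the matrix $\Theta'$ with rows $\nabla f_j'$ is congruent to $\Theta$ modulo $\gamma^5$. Thus $\Theta'\Psi$ is $\gamma^4$ times an invertible matrix, and $\Theta'\Psi'=\gamma^4$ for some $\Psi'$. For $z\in S^{n-1}$, define $\nu'\colon\CO\to S$ by
\[
\nu'(x_1)=t,\qquad(\nu'(x_i))_{i\geq2}=(\nu(x_i))_{i\geq2}+\gamma^4\Psi'z.
\]
For the vector $f'=(f_j')$, Taylor's formula gives $\nu'(f')=\nu(f')+\gamma^8(z+E(z))$, where $E$ is a vector of power series over $S$ of order at least two. The iteration $z\mapsto-\nu(f')/\gamma^8-E(z)$ converges in $\gamma^2S^{n-1}$, and its limit gives $\nu'(f')=0$. Now $\nu'\equiv\nu$ modulo $\gamma^6$. So $\nu'(\Delta)$ is not a zero divisor, and $\nu'(I')=0$ by \eqref{eqn:cramer}. By Lemma~\ref{lemma:basic}, $\nu'$ induces a surjection $\CO/I'\to R$.

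\emph{Step 3: injectivity.} Since $\mfc^2\subset tR$, we have $J_0^2\subset\mfm(I+\langle x_1\rangle)$. By Nakayama's lemma, $I'+\langle x_1\rangle=I+\langle x_1\rangle$. So $\CO/I'$ is generated over $\KK[[x_1]]$ by $\dim R/tR$ elements. The $\KK[[x_1]]$-module $R$ is free of this rank. Hence the surjection is an isomorphism.
\end{proof}

\subsection{Constructing the Curve}
Let $R_1,\ldots,R_s$ be determinantal singularities, with matrices $A^{(i)}$ as in Lemma~\ref{lemma:matrix}. Let $k_0$ be the largest number of rows, and pad all the matrices to a common number $k\geq k_0$ of rows. In the product ring $\CO^s$, let $\mfa_r$ be the ideal whose $i$th factor is the ideal $J_r^2$ for $A^{(i)}$. By Lemma~\ref{lemma:matrix},
\[
\ell_r:=\dim\CO^s/\mfa_r\ll\delta/(r+1)^n.
\]

Choose $y\in(\CO^s)^n$ general modulo $\bigcap_r\mfa_r$. It generates the quotient algebra, and each factor of $\mfa_0$ lies in $\mfm^2$. So $y$ identifies $\CO^s$ with the product of the completed local rings of $\Aff^n\subset\PP^n$ at a set $\Sigma=\{P_1,\ldots,P_s\}$ of distinct points. Each $\mfa_r$ defines a finite subscheme $Z_r$. The supports of the $Z_r$ decrease with $r$, that of $Z_0$ is $\Sigma$, and $Z_r$ is empty for $r\geq k_0$.

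For $r<k_0$, set $a_r=\lfloor5n^3(n!\,\ell_r)^{1/n}\rfloor+2$. For $r\geq k_0$, let $a_r$ be any positive integer. For $r<k_0$, Proposition~\ref{prop:interp} gives $H^1(\CI_{Z_r}(a_r-2))=0$, so $\CI_{Z_r}(a_r-1)$ is globally generated by Castelnuovo--Mumford regularity. Hence, for every $r$, forms of degree $a_r$ can be prescribed arbitrarily on $Z_r$, and those vanishing on $Z_r$ have no other common zero. For $r=0$, the latter forms embed $\PP^n\setminus\Sigma$.

\begin{con}\label{con}
We choose rows $F_r$ of $k+n-2$ forms of degree $a_r$, for $r=k-1,\ldots,0$ in turn. We take $F_r$ to be general among the rows that agree modulo $\mfa_r$ with the $r$th rows of the current matrices $A^{(i)}$.

Let $r\geq1$. Assume inductively that the rows $F_j$ with $j>r$ are linearly independent at every point outside $Z_r$, and that they equal the corresponding rows of each $A^{(i)}$. Their common kernel is a vector bundle $\CN_r$ of rank $n+r-1$ on $\PP^n\setminus Z_r$. The row $F_r$ gives a section of $\CN_r^*(a_r)$, to which Remark~\ref{rem:bertini} applies. If $r\geq2$, this section vanishes nowhere. If $r=1$, its zero scheme is a reduced finite set $\Sigma'$ disjoint from $\Sigma$.

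In both cases, Lemma~\ref{lemma:row} applies at each $P_i$. We use it to perform column operations on $A^{(i)}$ that turn the $r$th row into $F_r$ and keep the later rows. This completes the inductive step. (If $k=1$, we set $\Sigma'=\emptyset$.)

After choosing $F_0$, let $C\subset\PP^n$ be the scheme defined by the maximal minors of the matrix $F$ with rows $F_0,\ldots,F_{k-1}$.
\end{con}

\begin{prop}\label{prop:curve}
The scheme $C$ is a non-degenerate arithmetically Cohen--Macaulay curve realizing $R_1,\ldots,R_s$. Its degree is $h_{n-1}(a_0,\ldots,a_{k-1})$, where $h_j$ is the complete symmetric polynomial of degree $j$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:last}, the completed local ring of $C$ at $P_i$ is isomorphic to $R_i$. Outside $\Sigma\cup\Sigma'$, the common kernel $\CN_0$ of $F_1,\ldots,F_{k-1}$ is a bundle of rank $n-1$, and $C$ is the zero scheme of the section of $\CN_0^*(a_0)$ given by $F_0$. By Remark~\ref{rem:bertini}, it is smooth of dimension one there.

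Near a point of $\Sigma'$, the scheme $C$ is defined by the maximal minors of the $2\times n$ matrix obtained by restricting $F_0$ and $F_1$ to $\CN_1$. The second row is a system of local coordinates, because $\Sigma'$ is reduced. The first row is non-zero at the point, because $F_0$ is general. So $C$ is smooth of dimension one here as well. Thus $C$ is reduced, of pure dimension one, and singular exactly along $\Sigma$.

To prove irreducibility, let $\Delta$ be a non-zero maximal minor of the rows $F_1,\ldots,F_{k-1}$, and let $U$ be the complement of $\Sigma\cup\{\Delta=0\}$ in $\Aff^n$. By Remark~\ref{rem:bertini}, applied to the components of $\PP^n\setminus U$, only finitely many points of $C$ lie outside $U$. On $U$, the scheme $C$ is defined by equations $F_{0j}=\psi_j$, one for each of the $n-1$ columns not used by $\Delta$. Here the $\psi_j$ are regular functions that do not depend on these $n-1$ entries of $F_0$. Imposing the equations one at a time, we see from Remark~\ref{rem:bertini} that $C\cap U$ is irreducible. Hence so is $C$.

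The homogeneous ideal $I_k(F)$ has codimension $n-1$, so the Eagon--Northcott complex \cite[Theorem A2.10]{Ei} shows that its quotient is Cohen--Macaulay. In particular, it is the saturated ideal of $C$. It is generated in degree $\sum a_r\geq2$, so $C$ is non-degenerate. The degree is given by the Thom--Porteous formula \cite[\S14.4]{Fu}.
\end{proof}

\subsection{Bounding the Degree}\label{sec:degree}
Since $\ell_r\ll\delta/(r+1)^n$ and $k_0\ll\delta^{1/n}$, we have
\begin{equation}\label{eqn:sum}
N:=\sum_{r<k_0}a_r\ll\delta^{1/n}(1+\log k_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}(\ref{item:det})]
Apply Proposition~\ref{prop:curve} with exactly $k_0$ rows. The degree is at most $N^{n-1}$, and \eqref{eqn:sum} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}, each $R_i$ is defined by a matrix with entries in $\mfm$ whose number of rows is the Cohen--Macaulay type of $R_i$. In view of \eqref{eqn:sum}, it is enough to reach every degree above a constant multiple of $N^2$.

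Use extra padded rows of positive degrees $b_1,b_2,\ldots$ with sum $\beta$. By Proposition~\ref{prop:curve}, the resulting curve has degree
\[
d_\beta+\sum_i\binom{b_i}{2},\qquad\text{where}\quad d_\beta=\frac12\Big((N+\beta)^2+\beta+\sum_{r<k_0}a_r^2\Big).
\]
Let $\beta_0=\max(N,50)$, so that $d_{\beta_0}\ll N^2$. Given $d\geq d_{\beta_0}$, choose $\beta\geq\beta_0$ with $d_\beta\leq d<d_{\beta+1}$. Then $d-d_\beta\leq N+\beta\leq2\beta$. By Gauss's theorem on triangular numbers, $d-d_\beta=\sum_{i=1}^3\binom{b_i}{2}$ with $1\leq b_i\leq2\sqrt\beta+1$. As $\beta\geq50$, we have $b_1+b_2+b_3\leq\beta$. Adding further $b_i$ equal to one until the sum is $\beta$, we obtain degree $d$.
\end{proof}

\section{Arbitrary Singularities from Projections}\label{sec:project}
\subsection{Setup and an Auxiliary Coordinate}
We now prove Theorem~\ref{thm:2}(\ref{item:all}). Its second inequality follows from Lemma~\ref{lemma:basic}. For $n=2$, the first follows from part (\ref{item:det}) with $k=1$, so we assume that $n\geq3$.

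Let $R=\prod R_i$, with normalization $S$ and conductor $\mfc$. Set $T=S/\mfc^2$, so that $\dim T\leq4\delta$. Let $a=\lfloor(4\delta/m)^{1/n}\rfloor+1$. Since $m\leq2\delta$, we have $a\ll(\delta/m)^{1/n}$.

\begin{lemma}\label{lemma:span}
There are generators $y_1,\ldots,y_n$ of the algebra $R/\mfc^2$ and an element $u\in T$ such that $T$ is spanned by the polynomials of degree at most $na$ in $y$ and degree less than $m$ in $u$.
\end{lemma}
\begin{proof}
Choose $t\in R$ with $i$th component $\lambda_i+t_i$, where the $\lambda_i\in\KK$ are distinct and $t_i$ is general in the maximal ideal of $R_i$. Then $\dim T/(t-\lambda)T\leq m$ for all $\lambda\in\KK$. The algebra $T$ is a quotient of a polynomial ring in one variable. So it has finitely many ideals, and a general $u\in T$ generates it. By Nakayama's lemma, $1,u,\ldots,u^{m-1}$ then generate $T$ as a $\KK[t]$-module.

Let $W$ be the space of polynomials $G$ in two variables, of degree less than $a^n$ in the first and less than $m$ in the second. Let $V\subset T$ be the image of $W$ under $G\mapsto G(t,u)$. As $u$ is general, the rank of $W\to T/\mfb$ is maximal for every ideal $\mfb$ of $T$. Take $\mfb$ to be the largest ideal contained in $V$.

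Suppose that $G\in W$ satisfies $G(t,u)\in\mfb$, and let $G_u$ be its derivative in the second variable. By Remark~\ref{rem:rank}, $G_u(t,u)v\in V$ for all $v\in T$. So $G_u(t,u)\in\mfb$, by the choice of $\mfb$. The kernel of $W\to T/\mfb$ is thus closed under this derivative. It is non-zero, because $\dim W=a^nm>\dim T$. Hence it contains a non-zero polynomial in the first variable alone. It follows that $V/\mfb$ is a $\KK[t]$-submodule of $T/\mfb$. It contains $1,\ldots,u^{m-1}$, so $V=T$.

The spanning claim therefore holds for $y=(t,t^a,\ldots,t^{a^{n-1}})$. It is an open condition on $y\in(R/\mfc^2)^n$, and a general $y$ also generates $R/\mfc^2$.
\end{proof}

\subsection{Projecting a Complete Intersection}
\begin{proof}[Proof of Theorem~\ref{thm:2}(\ref{item:all})]
The functions $(y,u)$ embed $Z=\operatorname{Spec}T$ in $\PP^n\times\PP^1$. Its support lies over a set $\Sigma=\{P_1,\ldots,P_s\}$ of distinct points of $\Aff^n$. By Lemma~\ref{lemma:span}, $H^1(\CI_Z(na,m-1))=0$. So $\CI_Z(na+1,m)$ is $0$-regular for the Segre embedding, and hence globally generated. Thus the sections of $\CI_Z(na+2,m+1)$ generate this sheaf, and they separate points and tangent vectors outside $Z$. Let $X$ be the zero scheme of $n$ general such sections.

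By Bertini's theorem, $X\setminus Z$ is smooth and irreducible of dimension one. The scheme $Z$ has a one-dimensional tangent space at each of its points, so the $n$ sections have independent differentials there. Thus $X$ is a smooth curve. It meets $\Sigma\times\PP^1$ only at the points of $Z$, because $n\geq2$.

The subschemes of length two in the fibers over $\PP^n\setminus\Sigma$ form a family of dimension $n+2$. To contain one of them imposes $2n>n+2$ conditions on our sections. So $X$ contains none, and the projection $X\to\PP^n$ is a closed embedding over $\PP^n\setminus\Sigma$. Let $C$ be its image.

The completed ring of $X$ along $Z$ maps onto $T$, and we may identify it with $S$ compatibly with the maps to $T$. The affine coordinates then become elements of $S$ congruent to $y$ modulo $\mfc^2$. By Lemma~\ref{lemma:basic}, the completed local ring of $C$ at $P_i$ is $R_i$. So $C$ realizes the configuration, and
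\[
\deg C=n(na+2)^{n-1}(m+1)\ll m^{1/n}\delta^{(n-1)/n}.\qedhere
\]
\end{proof}

\subsection{Counting Singular Points}\label{sec:upper}
The following is a case of \cite[Theorem 3]{KSS}. We include the short proof.

\begin{lemma}[Kaplan--Sharir--Shustin]\label{lemma:joints}
Let $2\leq e\leq n$. A curve of degree $d$ in $\PP^n$ has $O(d^{e/(e-1)})$ points of embedding dimension $e$, with a constant depending only on $e$.
\end{lemma}
\begin{proof}
A general projection to $\PP^e$ keeps these points distinct and keeps their embedding dimension. So we may assume that $n=e$. Containing the curve imposes at most $dj+1$ conditions on forms of degree $j$. Hence a form $G$ of least degree vanishing on the curve has degree $O(d^{1/(e-1)})$. A non-zero partial derivative of $G$ does not vanish on the curve, but it vanishes at every point of embedding dimension $e$. Now apply B\'ezout's theorem.
\end{proof}

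\begin{proof}[Proof of Corollary~\ref{cor:1}]
The lower bounds in the first statement follow from Theorem~\ref{thm:1}, where $k\ll\delta^{1/3}$, and from Theorem~\ref{thm:2}(\ref{item:all}). For the upper bounds, apply Lemma~\ref{lemma:joints} to copies of the union of the $n$ coordinate axes, which has singularity degree $n-1$.

In the second statement, the upper bound is Lemma~\ref{lemma:joints}. For the lower bound, apply Theorem~\ref{thm:2}(\ref{item:all}) in $\PP^e\subset\PP^n$ to $s$ copies of $R$. The multiplicity is fixed, so the resulting curve has degree $O(s^{(e-1)/e})$.
\end{proof}

\end{document}
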